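\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\cl}[3]{{}_{#1}[#2]_{#3}}

\title{The odd center of the odd arc algebra, without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Naisse and Vaz which identifies the odd center of the odd arc algebra with the odd cohomology of the $(n,n)$-Springer variety. The proof works directly over $\Z$ and uses only the definitions of the two rings. The defining relations come from deleting letters in a product of involutions, and surjectivity is a Chinese remainder theorem with explicit interpolating elements.
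\end{abstract}

\tableofcontents

\section{Introduction}

The arc algebra $H^n$ of~\cite{kh02} is the ring over which Khovanov homology of tangles is defined. Khovanov computed its center in~\cite{kh04} and found the cohomology ring of the $(n,n)$-Springer variety. His computation passes through a union of products of $2$-spheres, one product for each crossingless matching.

\medskip

Both sides of this isomorphism have odd counterparts. Lauda and Russell~\cite{lr} defined the odd cohomology $OH(\mathfrak B_{n,n},\Z)$ by generators and relations. Naisse and Vaz~\cite{nv} built nonassociative odd arc algebras $OH^n_C$ from the functor of Ozsv\'ath, Rasmussen and Szab\'o~\cite{ors}, in the form given to it by Putyra~\cite{putyra}. They proved that the odd center of $OH^n_C$ is $OH(\mathfrak B_{n,n},\Z)$. Eberhardt, Naisse and Wilbert~\cite{enw} later extended this to all two-row partitions and interpreted both rings as the cohomology of a real Springer fiber. Their computation of the odd center follows that of~\cite{nv}.

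\medskip

The proof in~\cite{nv} checks the relations by pairing off monomials, which requires a careful study of signs. Injectivity is deduced modulo $2$ from Khovanov's theorem, together with the freeness theorem of~\cite{lr}. Surjectivity rests on the cohomology of a union of tori, studied through cell decompositions and Mayer--Vietoris sequences, and on a comparison of ranks.

\medskip

In this paper we prove the same theorem, over $\Z$ and with the same explicit isomorphism, by a few computations in an exterior algebra. We use no topological space, no reduction modulo $2$ and no count of ranks. No result about either ring, or about its even version, is assumed.

\subsection{Sketch of the proof and related work}

Let $\Lambda$ be the exterior algebra on $x_1,\dots,x_{2n}$. A crossingless matching $a$ gives an ideal $I_a\subset\Lambda$, which identifies the variables at the two ends of each arc. In Section~\ref{sec:center} we write the odd center as the ring of families $(z_a)\in\prod_a\Lambda/I_a$ such that $z_a\equiv z_b$ modulo $I_a+I_b$. This description goes back to~\cite[Section~3]{kh04} and~\cite[Section~3.2]{nv}. The theorem, proved in Section~\ref{sec:main}, then reduces to three statements.

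\smallskip

The first is that the relations of Lauda and Russell hold modulo each $I_a$. We attach an involution to each of the $2n$ points, so that the product of all of them is $1$. Deleting $d$ factors leaves an element which can be rewritten as a product of only $d$ such involutions, and the relations follow by looking at degrees. The deletion step is the usual one for words in a Coxeter group~\cite[Chapter~1]{bb}. Absorbing alternating signs in an auxiliary odd variable is a familiar device for odd symmetric functions, see for instance~\cite{ekl}.

\smallskip

The second is that there are no further relations. Here we use Khovanov's admissible monomials, and his straightening argument from~\cite[Section~4]{kh04} applies unchanged. We obtain their independence by reading off one coefficient. Triangularity arguments of this kind are common for matchings, compare~\cite{rt}.

\smallskip

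The third is that every compatible family comes from a single element of $\Lambda$. We order the matchings lexicographically and correct one matching at a time, using an explicit product $\theta_a$ of linear forms. The induction along an order and the use of nested arcs come from the cell decomposition in~\cite[Section~3]{kh04}, and the $\theta_a$ are analogous to the flow-up classes of GKM theory~\cite{gz}. Having the $\theta_a$ in closed form is what makes the topology unnecessary.

\smallskip

To our knowledge, the arguments for the first and third statements have not been used for this theorem before.

\section{Reminders}

We fix $n\ge1$ (for $n=0$ both rings are $\Z$) and write $[m]:=\{1,\dots,m\}$.

\subsection{The odd arc algebra}

The definitions in this subsection are those of~\cite[Section~3]{nv}.

\paragraph{Matchings.} Let $B^n$ denote the set of crossingless matchings of $[2n]$. An arc is written $(i,j)$ with $i<j$, and we call $i$ its \emph{left end} and $j$ its \emph{right end}. Placing the mirror image $W(b)$ of $b$ on top of $a$ produces a family $W(b)a$ of $|W(b)a|$ circles. For a family of circles $D$, let $V(D)$ be the free abelian group on its components. One sets
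\[
OH^n:=\bigoplus_{a,b\in B^n} b(OH^n)a,\qquad b(OH^n)a:=\Ext^*V(W(b)a).
\]
A wedge product of $m$ circles of $W(b)a$ has degree $2m+n-|W(b)a|$, and its \emph{parity} $p$ is $m$ modulo $2$.

\paragraph{Product.} The product of $x\in d(OH^n)c$ and $y\in b(OH^n)a$ vanishes if $c\neq b$. If $c=b$, one forms $x\wedge y\in\Ext^*V(W(d)b\sqcup W(b)a)$ and performs $n$ saddle moves, each joining an arc of $b$ to its mirror image. This turns the diagram into $W(d)a$. A saddle either merges two circles or splits one. A merge acts by the ring homomorphism which identifies the two generators. A split of $u$ into $u_1,u_2$ acts by substituting $u_1$ for $u$ and multiplying on the left by $\pm(u_1-u_2)$. The order of the saddles and the signs form a choice $C$, and the resulting algebra is $OH^n_C$. We fix an arbitrary $C$.

\begin{definition}
The \emph{odd center} $OZ(OH^n_C)$ is the span of the elements $z$ of pure parity such that $zx=(-1)^{p(z)p(x)}xz$ for every $x\in OH^n_C$ of pure parity.
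\end{definition}

\subsection{The odd cohomology of the $(n,n)$-Springer variety}

Let $OPol_{2n}$ be the ring generated by $x_1,\dots,x_{2n}$, of degree $2$ and odd parity, subject to $x_ix_j=-x_jx_i$ for $i\ne j$. For $S=\{s_1<\dots<s_m\}\subset[2n]$, define $\epsilon^S_r$ as the part of degree $2r$ in the ordered product
\begin{equation}\label{eq:eps}
\sum_{r\ge0}\epsilon_r^S=(1+x_{s_1})(1-x_{s_2})(1+x_{s_3})\cdots\bigl(1+(-1)^{m-1}x_{s_m}\bigr).
\end{equation}

\begin{definition}[Lauda--Russell~\cite{lr}]\label{def:OH}
Let $OI_n$ be the left ideal of $OPol_{2n}$ generated by the $\epsilon_r^S$ with $r>2n-|S|$. One sets $OH(\mathfrak B_{n,n},\Z):=OPol_{2n}/OI_n$.
\end{definition}

As $\epsilon^S_r=0$ for $r>|S|$, the nonzero generators are those with $|S|=n+k$, $1\le k\le n$ and $n-k+1\le r\le n+k$. This is how they are listed in~\cite{nv}.

The next lemma is known from~\cite[Lemma~3.6]{lr}. We include a direct proof.

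\begin{lem}\label{lem:squares}
For every $i$ we have $x_i^2\in OI_n$.
\end{lem}

\begin{proof}
Put $t_j:=(-1)^{j-1}x_j$, $L:=\sum_{j<i}t_j$ and $M:=\sum_{j>i}t_j$. Let $Q$ be the sum of the $t_jt_l$ with $j<l<i$ or $i<j<l$. The ideal $OI_n$ contains
\[
\epsilon_1^{[2n]}=L+t_i+M,\qquad
\epsilon_2^{[2n]}=Q+LM+Lt_i+t_iM,\qquad
\epsilon_2^{[2n]\setminus\{i\}}=Q-LM.
\]
Since $t_iL=-Lt_i$, it also contains
\[
(2L+t_i)\,\epsilon_1^{[2n]}-\epsilon_2^{[2n]}+\epsilon_2^{[2n]\setminus\{i\}}=t_i^2+2L^2=x_i^2+2\sum_{j<i}x_j^2 .
\]
Induction on $i$ finishes the proof.
\end{proof}

The $x_i^2$ are central, and the quotient of $OPol_{2n}$ by them is the exterior algebra $\Lambda$ on $x_1,\dots,x_{2n}$. Let $J\subset\Lambda$ be the image of $OI_n$. It is a left ideal of a supercommutative ring with homogeneous generators, so it is two-sided. By Lemma~\ref{lem:squares} we have an identification of graded superalgebras
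\begin{equation}\label{eq:OH}
OH(\mathfrak B_{n,n},\Z)=\Lambda/J.
\end{equation}

\section{The odd center as a ring of congruences}\label{sec:center}

For $a\in B^n$, let $I_a\subset\Lambda$ be the ideal generated by the $x_i-x_j$ for the arcs $(i,j)$ of $a$. Two points lie on the same circle of $W(b)a$ exactly when a chain of arcs of $a$ and $b$ connects them. Sending $x_i$ to the circle through $i$ therefore identifies
\[
\Lambda/(I_a+I_b)= b(OH^n)a .
\]
This respects parity, and also degree when $a=b$. We write $\cl{b}{f}{a}$ for the class of $f\in\Lambda$, and $[f]_a$ when $b=a$.

\begin{lem}\label{lem:mult}
For all $f,g\in\Lambda$, the following hold in $OH^n_C$:
\[
[f]_b\cdot\cl{b}{g}{a}=\cl{b}{fg}{a},\qquad \cl{b}{g}{a}\cdot[f]_a=\cl{b}{gf}{a}.
\]
\end{lem}

\begin{proof}
In both products, $n$ saddles lower the number of circles from $n+|W(b)a|$ to $|W(b)a|$, so all of them are merges. For each $i$, the circle through $i$ in either factor ends up in the circle through $i$ of $W(b)a$. The saddles thus act by the ring homomorphism sending both copies of $x_i$ to $x_i$.
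\end{proof}

In particular $\bigoplus_a a(OH^n)a$ is the product ring $\prod_a\Lambda/I_a$, whatever the choice of $C$.

\begin{prop}\label{prop:center}
The odd center is the following subring of $\prod_a\Lambda/I_a$:
\[
OZ(OH^n_C)=\Bigl\{\,\sum_{a\in B^n}[z_a]_a \Bigm| z_a\in\Lambda,\ \ z_a-z_b\in I_a+I_b\text{ for all }a,b\in B^n\Bigr\}.
\]
\end{prop}

\begin{proof}
Each side is the sum of its even and odd parts, so we consider elements $z$ of pure parity. If $z$ is in the odd center, then $[1]_b\,z=z\,[1]_b$ for all $b$. By Lemma~\ref{lem:mult}, the component of $z$ in $b(OH^n)a$ then vanishes for $a\ne b$.

Now let $z=\sum_a[z_a]_a$, with all $z_a$ of the same parity, and let $x=\cl{b}{g}{a}$, with $g$ of pure parity. The same lemma and the supercommutativity of $\Lambda$ give
\[
zx-(-1)^{p(z)p(x)}xz=\cl{b}{(z_b-z_a)g}{a}.
\]
This is zero for all $g$ if and only if $z_a-z_b\in I_a+I_b$.
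\end{proof}

\section{The isomorphism with the odd cohomology}\label{sec:main}

\begin{thm}[Naisse--Vaz~{\cite[Theorem~4.1]{nv}}]\label{thm:main}
For every choice $C$, the assignment
\[
h:OH(\mathfrak B_{n,n},\Z)\longrightarrow OZ(OH^n_C),\qquad x_i\longmapsto\sum_{a\in B^n}a_i,
\]
defines an isomorphism of graded superalgebras over $\Z$. Here $a_i=[x_i]_a$ is the circle of $W(a)a$ through the point $i$.
\end{thm}

We prove in turn that $J\subset\bigcap_aI_a$, that $\bigcap_aI_a\subset J$, and that the congruences of Proposition~\ref{prop:center} can be solved in $\Lambda$. The three steps are independent of each other.

\subsection*{The relations}

\begin{prop}\label{prop:relations}
For every $a\in B^n$ we have $J\subset I_a$.
\end{prop}

\begin{proof}
We work in the exterior algebra $A:=\Lambda/I_a$, and let $V\subset A$ be the span of the $x_i$. Elements of $V$ anticommute and square to zero. Adjoin an element $\gamma$ with $\gamma^2=1$ and $\gamma v=-v\gamma$ for $v\in V$. In other words, form the crossed product $A\oplus A\gamma$ of $A$ with its parity automorphism. We call
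\[
\rho(v):=(1+v)\gamma,\qquad v\in V,
\]
a \emph{reflection}. Moving every $\gamma$ to the right gives
\begin{equation}\label{eq:word}
\rho(v_1)\cdots\rho(v_m)=(1+v_1)(1-v_2)\cdots\bigl(1+(-1)^{m-1}v_m\bigr)\gamma^m .
\end{equation}
Since $(1+v)(1-v)=1$ and $(1+v)w=w(1-v)$ for $v,w\in V$, we get
\[
\rho(v)^2=1,\qquad \rho(v)\rho(w)\rho(v)=\bigl((1+v)^2-w\bigr)\gamma=\rho(2v-w).
\]
Hence conjugating a reflection by a product of reflections gives a reflection.

For $S=\{s_1<\dots<s_m\}$ put $P_S:=\rho(x_{s_1})\cdots\rho(x_{s_m})$. By~\eqref{eq:eps} and~\eqref{eq:word},
\[
P_S=\Bigl(\sum_r\epsilon^S_r\Bigr)\gamma^{m}.
\]

First, $P_{[2n]}=1$. Indeed, some arc of $a$ joins two neighboring points, and their two reflections are equal and cancel. The remaining arcs form a crossingless matching of the remaining points, so we can repeat this until nothing is left.

Next, let $s\in S$ and write $P_S=U\rho(x_s)U'$, where $U$ and $U'$ collect the factors before and after $s$. Then
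\[
P_{S\setminus\{s\}}=UU'=\bigl(U\rho(x_s)U^{-1}\bigr)P_S ,
\]
so removing a point multiplies $P_S$ by a reflection. Starting from $[2n]$, we find that $P_S$ is a product of $d:=2n-m$ reflections. As $\gamma^d=\gamma^m$, formula~\eqref{eq:word} shows that $\sum_r\epsilon_r^S$ is a product of $d$ elements of $1+V$. It has no component of degree greater than $2d$, so $\epsilon^S_r=0$ in $A$ for all $r>d$.
\end{proof}

\subsection*{Injectivity}

For $R\subset[2n]$, let $x_R$ be the product of the $x_i$, $i\in R$, in increasing order. The \emph{weight} of $R$, and of $x_R$, is $\sum_{i\in R}i$. As in~\cite{kh04}, we call $R$ \emph{admissible} if $|R\cap[m]|\le m/2$ for all $m\in[2n]$.

\begin{lem}\label{lem:span}
The $x_R$ with $R$ admissible span $\Lambda/J$.
\end{lem}

\begin{proof}
Suppose that $R_0:=R\cap[m]$ has $r>m/2$ elements, and put $S:=R_0\cup\{m+1,\dots,2n\}$. Then $2n-|S|=m-r<r$, so $\epsilon_r^S\in J$. Since $R_0$ consists of the $r$ smallest elements of $S$, this element is $\pm x_{R_0}$ plus a combination of heavier monomials. Multiplying it by $x_{R\setminus R_0}$ shows that $x_R$ is, modulo $J$, a combination of heavier monomials. We conclude by descending induction on the weight.
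\end{proof}

\begin{prop}\label{prop:inj}
A nonzero combination $f=\sum c_Rx_R$ of admissible monomials lies outside some $I_a$. Consequently $\bigcap_aI_a\subset J$.
\end{prop}

\begin{proof}
Choose $R$ of least weight with $c_R\ne0$. Go through $R$ from left to right, and join each element to the nearest unmatched point on its left. Such a point exists because the $j$th element of $R$ is at least $2j$. No unmatched point is ever enclosed by an arc, so these arcs do not cross. Joining the remaining points in consecutive pairs gives a matching $a\in B^n$ in which every element of $R$ is a right end.

The monomials in the right ends of $a$ form a basis of $\Lambda/I_a$. To express $x_T$ in this basis, we replace each left end in $T$ by its partner. Unless $T$ consists of right ends already, the result is zero or, up to sign, a strictly heavier monomial. By the minimality of $R$, the coefficient of $x_R$ in $[f]_a$ is therefore $c_R\neq0$.

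For the last claim, take $g\in\bigcap_aI_a$. By Lemma~\ref{lem:span} there is a combination $f$ of admissible monomials with $g-f\in J$. Once Proposition~\ref{prop:relations} is taken into account, $f$ lies in every $I_a$. Hence $f=0$ and $g\in J$.
\end{proof}

\subsection*{Surjectivity}

A crossingless matching is determined by which of its points are left ends and which are right ends. We order $B^n$ lexicographically: $b<a$ if the first point whose type differs is a right end in $b$ and a left end in $a$.

A left end $p$ of $a$ is \emph{nested} if its arc lies inside another arc. In that case, let $\hat p<p$ be the left end of the innermost such arc. We define
\[
\theta_a:=\prod_{p\text{ nested in }a}(x_p-x_{\hat p})\ \in\Lambda,
\]
with the factors in increasing order of $p$. The empty product is $1$.

\begin{example}
Writing matchings as words in parentheses, the elements of $B^3$ in increasing order are
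\[
\texttt{()()()},\qquad\texttt{()(())},\qquad\texttt{(())()},\qquad\texttt{(()())},\qquad\texttt{((()))}.
\]
The corresponding elements $\theta_a$ are
\[
1,\qquad x_4-x_3,\qquad x_2-x_1,\qquad (x_2-x_1)(x_4-x_1),\qquad (x_2-x_1)(x_3-x_2).
\]
Each of them vanishes modulo the ideals of the matchings listed before it.
\end{example}

\begin{lem}\label{lem:vanish}
If $b<a$, then $\theta_a\in I_b$.
\end{lem}

\begin{proof}
Let $p$ be the first point whose type differs in $a$ and $b$. Reading from left to right, each right end closes the most recent arc that is still open. So the arcs still open just before $p$ have the same left ends in $a$ and in $b$. In $b$, the point $p$ closes the last of them, say the one starting at $q$. In $a$, the point $p$ opens an arc directly inside the one starting at $q$, so $p$ is nested and $\hat p=q$. Thus $\theta_a$ has the factor $x_p-x_q$, which lies in $I_b$.
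\end{proof}

\begin{lem}\label{lem:divide}
Let $a\in B^n$, and suppose that $u\in\Lambda$ lies in $I_a+I_b$ for every $b<a$. Then $u\in I_a+\Lambda\theta_a$.
\end{lem}

\begin{proof}
The ring $\Lambda/I_a$ is the exterior algebra on the $x_p$, where $p$ runs over the left ends of $a$. Put $y_p:=x_p-x_{\hat p}$ if $p$ is nested, and $y_p:=x_p$ otherwise. This change of generators is unitriangular, so $\Lambda/I_a$ is also the exterior algebra on the $y_p$.

Let $p$ be nested, with arc $(p,p')$, and let $(q,q')$ be the arc starting at $q=\hat p$. Replace these two arcs by $(q,p)$ and $(p',q')$. No arc of $a$ is nested between $(p,p')$ and $(q,q')$, so the result $b$ is crossingless. Only $p$ and $p'$ change type, and $p$ becomes a right end, so $b<a$. Modulo $I_a$, the generators of $I_b$ given by the two new arcs equal $\pm y_p$, and the other generators vanish. Hence $[u]_a$ is a multiple of $y_p$.

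It follows that every monomial in the $y$'s occurring in $[u]_a$ contains $y_p$ for all nested $p$. This says that $[u]_a$ is a multiple of $[\theta_a]_a$.
\end{proof}

\begin{prop}\label{prop:crt}
Let $(z_a)_{a\in B^n}$ be elements of $\Lambda$ with $z_a-z_b\in I_a+I_b$ for all $a,b$. There exists $f\in\Lambda$ with $f-z_a\in I_a$ for all $a$.
\end{prop}

\begin{proof}
We go through $B^n$ in increasing order, starting with $f=0$. Suppose that $f-z_b\in I_b$ for all $b<a$. For these $b$ we have
\[
z_a-f=(z_a-z_b)+(z_b-f)\in I_a+I_b .
\]
By Lemma~\ref{lem:divide}, $z_a-f\equiv g\theta_a$ modulo $I_a$ for some $g\in\Lambda$. The element $f+g\theta_a$ satisfies the congruence at $a$, and by Lemma~\ref{lem:vanish} it still satisfies those at all $b<a$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Lambda\to\prod_a\Lambda/I_a$, $f\mapsto\sum_a[f]_a$, is a homomorphism of graded superalgebras which sends $x_i$ to $\sum_aa_i$. Its image is $OZ(OH^n_C)$ by Propositions~\ref{prop:center} and~\ref{prop:crt}. Its kernel is $\bigcap_aI_a$, which equals $J$ by Propositions~\ref{prop:relations} and~\ref{prop:inj}. In view of~\eqref{eq:OH}, it induces the isomorphism $h$.
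\end{proof}

The proof also provides two bases.

\begin{cor}
Each of the following families is a $\Z$-basis of $OH(\mathfrak B_{n,n},\Z)\simeq OZ(OH^n_C)$:
\begin{enumerate}
\item the $x_R$ with $R$ admissible;
\item the $x_T\theta_a$, where $a\in B^n$ and $T$ is a set of left ends of $a$ that are not nested.
\end{enumerate}
\end{cor}

\begin{proof}
The first family spans by Lemma~\ref{lem:span} and is independent by Proposition~\ref{prop:inj}.

For fixed $a$, the $[x_T\theta_a]_a$ are, up to sign, the monomials in the $y_p$ divisible by $[\theta_a]_a$. So in the proof of Proposition~\ref{prop:crt} each $g$ can be taken to be a combination of the $x_T$, and the second family spans. Given a nontrivial linear relation, take the smallest $a$ that occurs in it and reduce modulo $I_a$. The terms coming from larger matchings vanish by Lemma~\ref{lem:vanish}, leaving a nontrivial relation among distinct monomials in the $y_p$. This is impossible.
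\end{proof}

\section{Perspectives}

It is natural to look for a version of this argument for the matchings with rays used in~\cite{enw}, and for the covering arc algebras of~\cite{np}. We have not pursued either question. For the second, some change is needed. The change of generators in Lemma~\ref{lem:divide} uses the fact that every linear form in $\Lambda$ squares to zero, which fails in the even theory.

\smallskip

Spyropoulos~\cite{spy} has defined Hochschild cohomology for quasi-associative algebras such as the odd arc algebras. One may ask whether the lexicographic induction used here helps to compute it in positive homological degrees.

\end{document}
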